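\documentclass[11pt,letterpaper]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\done}{\hfill$\square$\medskip}

\title{\textbf{Cox Regression Model under Truncation with Unspecified Dependence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A truncated sample contains only the subjects whose survival time falls between their truncation times. Methods for fitting the Cox model to such a sample usually require the survival and truncation times to be independent, at least given the covariates. We show that their dependence can be left unspecified, provided that one prognostic covariate does not modify it. Truncation may then depend in any way on the survival time and on all remaining covariates, and the hazard ratios of those covariates are still identified. More generally, we determine exactly which coefficients are identified under each hierarchical log-linear model for the truncation mechanism. For prognostic covariates with three or more levels, identification holds if and only if the model omits the interaction of highest order. We construct an estimator that is root-$n$ consistent, asymptotically normal and semiparametrically efficient. It needs no smoothness of the baseline hazard and no information on the truncated subjects. One nuisance function must be smooth, and we prove that the required order of smoothness cannot be lowered. The results also cover nonignorable consent to autopsy and covariates updated at scheduled visits.
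\end{abstract}

\section{Introduction}

A survival time $T$ is \textit{doubly truncated} if a subject is recorded only when $L\le T\le R$, for random times $L$ and $R$. \textit{Left} and \textit{right truncation} are the one-sided cases. Autopsy-confirmed studies of Alzheimer's disease are a leading example, since a patient must live long enough to reach the clinic and must die before the study closes. Nothing is known about the other patients, not even how many there are.

The Cox model \cite{cox} was adapted to double truncation in \cite{rx1,mandel,shen} under the assumption that $(L,R)$ is independent of $T$. Rennert and Xie \cite{rx2} showed by simulation that such estimators can be badly biased when this fails, and they rejected independence in their own data. Their remedy is a conditional likelihood, which is valid if $(L,R)$ and $T$ are independent given the covariates. The underlying difficulty remains, however. How soon a patient reaches a clinic, and whether the family consents to autopsy, may depend on the course of the disease itself. Some dependence of this kind cannot be detected by tests of quasi-independence \cite{factor}.

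Other approaches need additional structure or additional data. A parametric copula is used in \cite{moreira}. For left truncation, \cite{wyx} assumes that measured covariates explain the dependence, and \cite{prox} assumes that proxies are available for the unmeasured ones. The recent analysis in \cite{zilber} treats the inclusion probabilities as known, and its positive results also take the baseline hazard as known.

In this paper we show that the Cox model can be estimated with no model for how truncation depends on survival. The reason is that the Cox log density contains the term $-\Lambda(t)\prod_j e^{\beta_jz_j}$. This term has interactions of every order between time and the prognostic covariates. Selection adds another function to the log density, and it cannot conceal an interaction that it does not itself contain. We turn this observation into three results. Theorem 1 is a necessary and sufficient condition for the identification of each coefficient. Theorem 2 gives an efficient estimator. Theorem 3 shows that the smoothness threshold in Theorem 2 is sharp. To our knowledge, these are the first such results for the Cox model when truncation depends in an unspecified way on the survival time and on the covariates of interest jointly.

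Several of the ideas have precedents. The invariance of odds ratios under selection of product form is used in \cite{lq,hychen,chan}. Rank methods recover the direction of the coefficients in transformation models when selection depends on the response alone \cite{clyz}. Our simplest restriction is a weakening of the shadow variable assumption for nonignorable missing data \cite{tlr,zs,miao}, a setting in which the covariates of nonrespondents are observed. Omitting the interaction of highest order is a classical device in capture--recapture studies \cite{fienberg}. The estimator adapts minimax affine estimation \cite{donoho,jn} and the efficiency argument of Hirshberg and Wager \cite{hw} to a nonlinear model. The lower bound uses the mixture method of Robins et al.\ \cite{robins}.

Section 2 gives the model, the estimator and the theorems. Section 3 applies them to the designs that arise in autopsy studies, and Section 4 discusses their limits. The assumptions and proofs are in the Appendix.

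\section{Methods}

Split the covariates as $Z=(X,D)$ and the coefficients as $\beta=(\alpha,\gamma)$. In the target population,
\begin{equation}\label{cox}
\pr(T>t\mid Z)=\exp\{-\Lambda(t)e^{\alpha'X+\gamma'D}\},
\end{equation}
where $\Lambda$ is continuous and unknown. The vector $X$ may be empty, and its distribution is arbitrary. We call the components of $D=(D_1,\dots,D_q)$ the \textit{anchors}. The law of $D$ given $X$ is assumed to have an unknown positive density with respect to a fixed product $m=m_1\otimes\dots\otimes m_q$ of nondegenerate probability measures. An anchor is \textit{binary} if $m_j$ has two support points, which we code as 0 and 1.

Let $U$ contain the recorded variables that describe selection. Usually $U=(L,R)$, but $U$ may contain more, or be empty. Put $V=(X,U)$ and $W=(T,V)$. Let $\A$ be a family of subsets of $\{1,\dots,q\}$ that contains $\emptyset$ and is closed under taking subsets. We assume that
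\begin{equation}\label{sel}
\pr(U\in du,\ \text{subject observed}\mid T=t,Z=z)
=\exp\Big\{\sum_{A\in\A}\varphi_A(w,d_A)+\psi(v,d)\Big\}K(du\mid t,x).
\end{equation}
The functions $\varphi_A$ and $\psi$ and the kernel $K$ are all unknown. The kernel may be discontinuous and may vanish, and it includes the indicator of $l\le t\le r$. The family $\A$ lists the groups of anchors that may interact with the survival time. There are three cases of particular interest.

\begin{enumerate}
\item \textit{Conditional independence.} If $(L,R)$ is independent of $T$ given $Z$, as in \cite{rx2}, then \eqref{sel} holds with $\A=\{\emptyset\}$. We need only that the laws of $(L,R)$ given $Z=(x,d)$ be equivalent as $d$ varies.
\item \textit{Arbitrary dependence on $T$ and $X$.} If $(L,R)$ is independent of $D$ given $(T,X)$, then \eqref{sel} again holds with $\A=\{\emptyset\}$. This one model therefore contains both mechanisms and their products, and the analyst need not know which is at work.
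\item \textit{No excluded covariate.} Let $\A$ consist of all proper subsets, with $q\ge2$. Then every covariate may modify the dependence between truncation and survival. Only the joint interaction of $T,D_1,\dots,D_q$ is absent.
\end{enumerate}

The data $(W_i,D_i)$, $i=1,\dots,n$, are independent draws from the law $P$ of an observed subject. Expectations refer to $P$, and true values carry the subscript 0. Multiply \eqref{sel} by the population density of $(T,Z)$, and absorb into $\psi$ the factors that depend only on $z$. The density of $D$ given $W$ under $P$, with respect to $m$, is then
\begin{equation}\label{obs}
p(d\mid w)\propto\exp\{\varphi(w,d)-\Lambda(t)e^{\beta'z}\},
\qquad \varphi(w,d)=\sum_{A\in\A}\varphi_A(w,d_A)+\psi(v,d).
\end{equation}
The kernel $K$ has cancelled. For a single binary anchor and $\A=\{\emptyset\}$, this reads
\begin{equation}\label{logit}
\operatorname{logit}P(D=1\mid T,X,U)=\psi(X,U)-(e^\gamma-1)\Lambda(T)e^{\alpha'X}.
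\end{equation}
Thus the anchor's log odds among the observed deaths drifts with time, at a speed proportional to $e^{\alpha'X}$. Comparing these speeds recovers $\alpha$.

\subsection{Identification}

A quantity is \textit{identified} if it has the same value for all populations and mechanisms that satisfy \eqref{cox} and \eqref{sel} and produce $P$. Let $S=\{j:\gamma_{0j}\ne0\}$ be the set of prognostic anchors. The assumptions are listed in Appendix A.1. Assumption 1 is boundedness, and Assumptions 2 and 3 exclude collinearity and degenerate observation windows.

\medskip\noindent\textbf{Theorem 1:} \textit{Let Assumptions 1 and 2 hold.}
\begin{enumerate}
\item[(a)] \textit{Suppose that $S\notin\A$. Then $\alpha$ is identified. The coefficient $\gamma_j$ is identified if and only if $D_j$ is not binary or $S\setminus\{j\}\notin\A$. Under Assumption 3, the increments of $\Lambda$ between points of the support of the observed $T$ are identified up to a common positive factor. They are identified exactly if and only if every $\gamma_j$ is.}
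\item[(b)] \textit{Suppose that $S\in\A$. Then the values of $(\alpha,\gamma)$ compatible with $P$ are exactly those with $\{j:\gamma_j\ne0\}\in\A$. In particular, no component of $\alpha$ is identified.}
\end{enumerate}

If every anchor is prognostic and has at least three levels, Theorem 1 is a dichotomy. When $\A$ contains all subsets, every $\beta$ is compatible with the data. Under any other $\A$, the whole of $\beta$ is identified. With a single prognostic binary anchor and $\A=\{\emptyset\}$, every coefficient is identified except that of the anchor itself.

\subsection{Proposed Estimator}

Let $B$ be the set of binary anchors that belong to every $J\notin\A$. Their coefficients enter \eqref{obs} as $\gamma$ enters \eqref{logit}, and cannot be separated from the scale of $\Lambda$. Let $\theta$ be $\beta$ with these coordinates removed, and let $Z_\theta$ be the corresponding part of $Z$.

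The working parameter $\vartheta=(\beta,\Lambda,\varphi)$ ranges over the set $\Theta$ defined by $|\beta|\le M$, $\Lambda:[0,\tau]\to[0,M]$ nondecreasing, and $\varphi\in\Phi$. Write $p_\vartheta$ for the density \eqref{obs}. The class $\Phi$ has entropy exponent $a\in[1,2)$, in the sense of Assumption 4. For example, each term of $\varphi$ that involves $d$ may range over a H\"older ball whose order exceeds half the number of its continuous arguments. In \eqref{logit} this restricts only $\psi(X,U)$. No smoothness is asked of $K$, $\Lambda$ or the law of $W$.

The efficient score depends on the law of $W$, which may be arbitrarily rough. We avoid estimating it by choosing weights directly. Divide the sample into halves of sizes $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$. Below, sums over $i$ run over the second half.

\subsubsection{Likelihood step}

On the first half, maximize the average of $\log p_\vartheta(D\mid W)$ over $\Theta$, to within $1/n$. Call the result $(\tilde\beta,\tilde\Lambda,\tilde\varphi)$ and its density $\tilde p$. With $\epsilon_n=n^{-1/(2+a)}\log n$, define
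\[
\CC=\Big\{\vartheta\in\Theta:\ n_2^{-1}\sum_i\int\{p_\vartheta(\cdot\mid W_i)-\tilde p(\cdot\mid W_i)\}^2dm\le\epsilon_n^2\Big\}.
\]

\subsubsection{Weighting step}

Fix a coordinate $\theta_k$. For functions $g_i\in L^2(m)$, the statistic $n_2^{-1}\sum_i g_i(D_i)$ has conditional bias
\[
b_n(g,\vartheta)=n_2^{-1}\sum_i\int g_i\,p_\vartheta(\cdot\mid W_i)\,dm-\theta_k .
\]
Choose functions $\hat g_{ki}$ that minimize, to within $1/n$, the convex criterion
\begin{equation}\label{crit}
\mathcal R(g)=n_2\sup_{\vartheta\in\CC}b_n(g,\vartheta)^2+n_2^{-1}\sum_i\Var_{\tilde p(\cdot\mid W_i)}(g_i).
\end{equation}
These functions do not depend on the anchors of the second half. Estimate $\theta_k$ by $n_2^{-1}\sum_i\hat g_{ki}(D_i)$, and the $(k,k')$ entry of the asymptotic covariance by $n_2^{-1}\sum_i\Cov_{\tilde p(\cdot\mid W_i)}(\hat g_{ki},\hat g_{k'i})$. Then exchange the halves and average the two results. This defines $\hat\theta$ and $\hat\Sigma$. All choices are taken to be measurable.

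\subsection{Asymptotic Properties}

Let $\N$ be the space of all functions $\varphi$ of the form in \eqref{obs} with square-integrable terms. Put
\[
\N_1=\N+\{b(T)e^{\beta_0'Z}:Eb(T)^2<\infty\},\qquad \dot\eta=-\Lambda_0(T)Z_\theta e^{\beta_0'Z}.
\]
Let $\eta^*$ be the residual of $\dot\eta$ after projection on the closure of $\N_1$ in $L^2(P)$, and let $I=E(\eta^*\eta^{*\prime})$.

\medskip\noindent\textbf{Theorem 2:} \textit{Let Assumptions 1--4 hold. Suppose that $S\notin\A$ and that $\theta$ is identified. (By Theorem 1, both are true if all anchors are prognostic and $\A$ omits some subset.) Then $I$ is positive definite, and the following hold.}
\begin{enumerate}
\item[(a)] \textit{$\sqrt n(\hat\theta-\theta_0)=n^{-1/2}\sum_{i=1}^nI^{-1}\eta^*(W_i,D_i)+o_p(1)$. Hence $\sqrt n(\hat\theta-\theta_0)$ converges in law to $N(0,I^{-1})$. Moreover, $\hat\Sigma\to I^{-1}$ in probability.}
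\item[(b)] \textit{$I^{-1}$ is the semiparametric efficiency bound for $\theta$.}
\item[(c)] \textit{For fixed $\A$, $m$, $\Theta$ and $\gamma_0$, we have $\sqrt n(\hat\theta-\theta_0)=O_p(1)$ uniformly over all laws that satisfy the assumptions with the same constants.}
\item[(d)] \textit{If $B$ is empty, then $\inf_c\|\tilde\Lambda-\Lambda_0-c\|_{L^2(P)}=O_p(n^{-1/(2+a)})$.}
\end{enumerate}

In \eqref{logit}, suppose that $\psi$ has $\ell$ continuous arguments and H\"older order $s$. Theorem 2 applies when $s>\ell/2$. No estimator can achieve part (c) below this threshold.

\medskip\noindent\textbf{Theorem 3:} \textit{In \eqref{logit}, let $X$ be binary, $U\in[0,1]^\ell$, $\gamma_0=\log2$ and $\Lambda_0(t)=t$. Fix a H\"older ball of order $s<\ell/2$ centred at zero. There is a class $\mathcal P$ of laws that have $\psi$ in this ball and satisfy Assumptions 1--3 with common constants, such that for every $C_0>0$,}
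\[
\liminf_{n\to\infty}\ \inf_{\hat\alpha}\ \sup_{P\in\mathcal P}\ \pr_P\{\sqrt n\,|\hat\alpha-\alpha(P)|\ge C_0\}\ge\tfrac12 .
\]

The three theorems are proved in Appendices A.2, A.3 and A.4.

\section{Application to Autopsy-Confirmed Studies}

Rennert and Xie \cite{rx2} regress survival on occupation, age at onset and sex, and find sex to be prognostic. Take sex as the anchor and place the other two covariates in $X$. Then study entry may depend in any way on the survival time, occupation and age at onset. It may also depend on sex, as long as sex does not interact with the survival time in \eqref{sel}. The probability of consent to autopsy may be any unknown function of $(T,X,L,R)$, because it can be absorbed into $K$. The hazard ratio for occupation remains estimable at the root-$n$ rate. Whether sex is a valid anchor is a clinical question.

The same authors point out that their method does not accommodate covariates measured after entry, such as cognitive scores. Measurements at scheduled visits fit into our model. Let the visits occur at $L=L_1<L_2<\cdots$. At visit $k$ the covariates are updated to $Z_k$ and $L_{k+1}$ is scheduled. Suppose that until the next visit the hazard, given $R$ and the past, is $e^{\beta'Z_k}d\Lambda(t)$. For each observed subject let $k$ index the last visit, and record $Z=Z_k$ and $U=(L_k,\min(L_{k+1},R))$. With $u=(l,r)$, the law of this record is proportional to
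\[
1(l<t\le r)\,e^{\beta'z}\exp[-\{\Lambda(t)-\Lambda(l)\}e^{\beta'z}]\,d\Lambda(t)\,\varpi(du,dz),
\]
where $\varpi(du,dz)$ is the expected number of visits with these values. Suppose that $\varpi$ is finite and that under it $D$ has a positive $m$-density given $(X,U)$. Every factor involving $d$, other than $\exp\{-\Lambda(t)e^{\beta'z}\}$, is free of $t$. Hence \eqref{obs} holds with $\A=\{\emptyset\}$, and it still holds after further selection on $(T,X,U)$.

Our proofs of identification and asymptotic normality use the sampling model only through \eqref{obs} and the absolute continuity of the observed $T$ with respect to $d\Lambda_0$. They therefore apply to this record, under the same assumptions. The efficiency statement then refers to the record, which discards the earlier visits.

\section{Discussion}

Conditional independence of the survival and truncation times is not needed for Cox regression. It is enough that truncation lack one of the interactions that the Cox model generates, and Theorem 1 shows that a hierarchical model can assume no less.

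The restriction is a real one. Suppose that selection may depend arbitrarily on $T$ and the risk score $\beta'Z$, as it can under a shared frailty. The construction in Appendix A.2 then makes $\beta_0$ indistinguishable from its positive multiples. Small violations have small effects, however. If the omitted interactions have $L^2$ norm at most $\epsilon$, Lemma 2 confines the compatible values of $\theta$ to within $O(\epsilon)$ of $\theta_0$, for $\beta$ and $\Lambda$ in bounded sets. Proportional hazards for the anchors is essential. Proportional hazards for $X$ can be checked, since \eqref{logit} identifies the increments of the cumulative hazard at each $x$ separately, up to the common factor $e^\gamma-1$.

Robustness also costs precision. In \eqref{logit} the information is of order $(e^{\gamma_0}-1)^2$ as $\gamma_0\to0$, so a weak anchor gives wide intervals. When conditional independence is known to hold, a method that uses it should be preferred. Our results are asymptotic, and we report no simulations. The supremum in \eqref{crit} is over a nonconvex set, and we have not studied its computation. The boundary case $s=\ell/2$ is left open.

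\section*{Appendix}

Let $T$ and $T'$ be independent draws from the observed law of $T$ given $V$, and write $\Delta b=b(T)-b(T')$. Put $\nu=P_W\otimes m$, where $P_W$ is the observed law of $W$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\nu)$, and $\|\cdot\|_m$ refers to $L^2(m)$. Positive constants $c$ and $C$ may change from line to line.

\subsection*{A.1 Regularity Assumptions}

\begin{enumerate}
\item $Z$ is bounded, the observed $T$ lies in a bounded interval $[0,\tau]$, and $\Lambda_0(\tau)<\infty$.
\item For some $c>0$, $E(\Delta\Lambda_0)^2\ge c$ and $E\{(\Delta\Lambda_0)^2\Cov(X\mid T,T')\}\succeq c\,\Id$.
\item For some $C$, $\Var b(T)\le C\,E\Var\{b(T)\mid V\}$ for all square-integrable $b$.
\item $|\beta_0|<M$, $\Lambda_0(\tau)<M$, and $\varphi_0\in\frac12\Phi$ after adding a function of $w$. The known set $\Phi\subset\N$ is convex, symmetric and uniformly bounded. Its $\epsilon$-entropy in the supremum norm is at most $C\epsilon^{-a}$, where $1\le a<2$. Together with the functions of $w$, it spans a dense subspace of $\N$.
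\end{enumerate}

The observed law of $T$ is absolutely continuous with respect to $d\Lambda_0$, so $\Lambda_0$ is injective on a set of probability one. Assumption 2 therefore says that $T\ne T'$ with positive probability, and that on this event no nontrivial linear combination of $X$ is a function of $(T,T')$. Assumption 3 says that the maximal correlation between $T$ and $(X,U)$ in the observed sample is less than one. We do not assume that selection probabilities are bounded below, or that all survival times can be observed.

We use four standard results.
\begin{enumerate}
\item[(F1)] Uniformly bounded monotone functions have $L^2$ bracketing entropy at most $C/\epsilon$ under every probability measure. A H\"older ball of order $s$ on $[0,1]^\ell$ has entropy at most $C\epsilon^{-\ell/s}$ in the supremum norm \cite[Theorems 2.7.5 and 2.7.1]{vw}. As smooth functions are dense in $L^2$, the H\"older classes of Section 2.2 meet the conditions on $\Phi$.
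\item[(F2)] Suppose that a family of densities contains the truth and has Hellinger bracketing entropy at most $C\epsilon^{-a}$, $1\le a<2$. An estimator that maximizes the average log-likelihood to within $1/n$ has Hellinger error $O_p(n^{-1/(2+a)})$, with bounds that depend only on $C$ and $a$ \cite[Theorem 2]{ws}.
\item[(F3)] A class with finite $L^2$ bracketing integral is Donsker. The expected supremum of its empirical process is at most a constant times that integral, taken up to the norm of the envelope \cite[Theorem 19.5, Corollary 19.35]{vdv}.
\item[(F4)] Suppose that a gradient of a parameter lies in the closure of a linear space of scores. Then its covariance is the convolution and local minimax bound, and an estimator with this influence function is regular and efficient relative to that space \cite[Theorems 25.20 and 25.21, Lemma 25.23]{vdv}.
\end{enumerate}

\subsection*{A.2 Identification: Proof of Theorem 1}

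Let $E_j$ denote integration of $d_j$ against $m_j$. The operators $\Pi_J=\prod_{j\in J}(\Id-E_j)\prod_{j\notin J}E_j$ are mutually orthogonal projections in $L^2(m)$, and they sum to the identity. Put $\mu_j=E_je^{\gamma_jd_j}$ and $e_j(\gamma_j)=e^{\gamma_jd_j}/\mu_j-1$, a function of $d_j$. The part of $e^{\gamma'd}$ that selection cannot conceal is
\[
F(\gamma)=\sum_{J\notin\A}\Pi_Je^{\gamma'd}=\Big(\prod_j\mu_j\Big)\sum_{J\notin\A}\ \prod_{j\in J}e_j(\gamma_j).
\]
Note that $e_j(\gamma_j)=0$ if and only if $\gamma_j=0$. For a binary anchor,
\begin{equation}\label{bin}
\mu_je_j(\gamma_j)=(e^{\gamma_j}-1)(d_j-m_j\{1\}),
\end{equation}
and $(e^{\gamma_j}-1)/\mu_j$ has a positive derivative in $\gamma_j$. Let $S(\gamma)=\{j:\gamma_j\ne0\}$, and let $B_0$ be the set of binary $j$ with $S\setminus\{j\}\in\A$.

\medskip\noindent\textbf{Lemma 1:} \textit{$F(\gamma)=0$ if and only if $S(\gamma)\in\A$. If $S\notin\A$, then:}
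\begin{enumerate}
\item[(i)] \textit{if $\kappa F(\gamma)=F(\gamma_0)$ for a real $\kappa$, then $\gamma_j=\gamma_{0j}$ for all $j\notin B_0$;}
\item[(ii)] \textit{if $\gamma_j=\gamma_{0j}$ for all $j\notin B_0$, then $F(\gamma)=F(\gamma_0)\prod_{j\in B_0}(e^{\gamma_j}-1)/(e^{\gamma_{0j}}-1)$;}
\item[(iii)] \textit{$F(\gamma_0)$ and the derivatives $\partial_jF(\gamma_0)$, $j\notin B_0$, are linearly independent.}
\end{enumerate}

\noindent\textit{Proof.} The $J$-component of $F(\gamma)$ is nonzero exactly when $J\notin\A$ and $J\subset S(\gamma)$. This gives the first claim, because $\A$ is closed under subsets. We use twice the fact that a nontrivial combination of $1,e^{uy},e^{u'y}$, or of $1,e^{uy},ye^{uy}$, has at most two real zeros when $0,u,u'$ are distinct. This follows from Rolle's theorem.

(i) The component $J=S$ shows that $S\subset S(\gamma)$. Then $S(\gamma)\notin\A$, and the component $J=S(\gamma)$ shows that $S(\gamma)=S$. Proportional nonzero tensor products have proportional factors, so $e_j(\gamma_j)=c_je_j(\gamma_{0j})$ for $j\in S$. If $m_j$ has at least three support points, the bound on zeros forces $\gamma_j=\gamma_{0j}$. If $j$ is binary and $S\setminus\{j\}\notin\A$, comparing the components $S$ and $S\setminus\{j\}$ gives $c_j=1$. Then $\gamma_j=\gamma_{0j}$ by strict monotonicity.

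(ii) Each $j\in B_0$ belongs to $S$ and to every $J\subset S$ with $J\notin\A$. Now apply \eqref{bin}.

(iii) We may divide $F$ by $\prod_j\mu_j$. Suppose that $\kappa F+\sum_{j\notin B_0}\delta_j\partial_jF=0$ at $\gamma_0$, and let $\dot e_j$ be the derivative of $e_j$. For $j\notin S$, the component $S\cup\{j\}$ equals $\delta_j\dot e_j\prod_{i\in S}e_i$, so $\delta_j=0$. For a non-binary $j\in S$, the bound on zeros shows that $\dot e_j$ is not proportional to $e_j$. Integrate the component $S$ against a function of $d_j$ that is orthogonal to $e_j$ but not to $\dot e_j$. This gives $\delta_j=0$.

For the remaining $j\notin B_0$ we have $\dot e_j=\lambda_je_j$ with $\lambda_j\ne0$. The components $S$ and $S\setminus\{j\}$ give $\kappa+\sum_i\delta_i\lambda_i=0$ and $\kappa+\sum_{i\ne j}\delta_i\lambda_i=0$. Hence every $\delta_j$ is zero, and so is $\kappa$. \done

\noindent\textit{What the data determine.} Suppose that $(\beta,\Lambda)$ also produces $P$. Then the two exponents in \eqref{obs} differ by a function of $w$. Subtract their values at $(T',V)$ from those at $(T,V)$, which removes $\psi$. Almost surely, the bounded function
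\[
d\mapsto\Delta\Lambda\,e^{\alpha'X+\gamma'd}-\Delta\Lambda_0\,e^{\alpha_0'X+\gamma_0'd}
\]
is then $m$-almost everywhere a sum of functions of $d_A$, $A\in\A$.

Fix $J\notin\A$, and take the alternating difference in the coordinates $J$ between $d$ and an independent copy of $d$. This removes every term of the sum, integrable or not, since $J\not\subset A$. Integrating over the copy and over the coordinates outside $J$ shows that the $J$-component vanishes. Therefore
\begin{equation}\label{key}
\Delta\Lambda\,e^{\alpha'X}F(\gamma)=\Delta\Lambda_0\,e^{\alpha_0'X}F(\gamma_0)\quad\text{almost surely.}
\end{equation}
On $\{T\ne T'\}$, both increments are almost surely nonzero and have the same sign. If $S\in\A$, it follows that $F(\gamma)=0$, and so $S(\gamma)\in\A$.

If $S\notin\A$, then $\kappa F(\gamma)=F(\gamma_0)$ for some $\kappa>0$, and Lemma 1(i) identifies $\gamma_j$ for $j\notin B_0$. Also $\kappa e^{(\alpha_0-\alpha)'X}=\Delta\Lambda/\Delta\Lambda_0$ on $\{T\ne T'\}$, so Assumption 2 gives $\alpha=\alpha_0$. Thus $\Delta(\Lambda-\kappa\Lambda_0)=0$. By Assumption 3 and continuity, $\Lambda-\kappa\Lambda_0$ is constant on the support of $T$. If $B_0$ is empty, then $\gamma=\gamma_0$ and $\kappa=1$.

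\medskip\noindent\textit{What the data leave open.} Suppose that $\kappa>0$ and $\beta$ satisfy $\kappa e^{\alpha'x}F(\gamma)=e^{\alpha_0'x}F(\gamma_0)$ for all $x$. Then $\kappa e^{\beta'z}-e^{\beta_0'z}$ is a sum of bounded functions of $(x,d_A)$, $A\in\A$. The ratio of the density of $T$ given $Z$ under $(\beta_0,\Lambda_0)$ to that under $(\beta,\kappa\Lambda_0)$ is
\[
\kappa^{-1}\exp\{(\beta_0-\beta)'z+\Lambda_0(t)(\kappa e^{\beta'z}-e^{\beta_0'z})\}.
\]
It is bounded for $t\le\tau$ and has the form permitted in \eqref{sel}. Multiply the true mechanism by this ratio and by a small constant. Assign the remaining probability to unobserved subjects, for instance to windows that do not contain $t$. Together with $(\beta,\kappa\Lambda_0)$, this mechanism produces $P$.

If $S\in\A$, the construction applies with $\kappa=1$ to every $\beta$ with $S(\gamma)\in\A$, which proves (b). If $S\notin\A$, Lemma 1(ii) lets us replace $\gamma_{0j}$, for any $j\in B_0$, by any other value of the same sign, and then $\kappa\ne1$. This completes (a). \done

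\subsection*{A.3 Asymptotic Normality and Efficiency: Proof of Theorem 2}

The densities $p_\vartheta$ are uniformly bounded above and below. Hence the norms of $L^2(P)$ and $L^2(\nu)$ are equivalent. So are the Hellinger distance, $\|p_\vartheta-p_0\|$ and $\|\log(p_\vartheta/p_0)\|$. By (F1) and Assumption 4, the exponents in \eqref{obs} have $L^2(\nu)$ bracketing entropy at most $C\epsilon^{-a}$, with uniformly bounded brackets. The same holds for the densities, since a bracket $[f_1,f_2]$ gives the bracket $[e^{f_1}/\int e^{f_2}dm,\ e^{f_2}/\int e^{f_1}dm]$.

Let $E_T$ denote integration of $t$ against its observed law given $V=v$. It commutes with each $E_j$. Therefore
\[
\Pi=(\Id-E_T)\sum_{J\notin\A}\Pi_J
\]
is an orthogonal projection in $L^2(\nu)$. Its kernel is $\N$, and it is bounded on every $L^r(\nu)$.

We always have $B\subset B_0$, and the hypothesis that $\theta$ is identified says that $B_0=B$. Let $\rho_\theta(z)$ be $e^{\beta'z}$ with the coordinates in $B$ set to their true values, and put $\rho_0=\rho_{\theta_0}$. By \eqref{bin}, every $\vartheta\in\Theta$ satisfies
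\begin{equation}\label{reduce}
\Pi\log(p_\vartheta/p_0)=-\Pi(G\rho_\theta-\Lambda_0\rho_0),\qquad
G=\Lambda\prod_{j\in B}\frac{e^{\gamma_j}-1}{e^{\gamma_{0j}}-1},
\end{equation}
and these functions $G$ are uniformly bounded. The first step is a quantitative form of Theorem 1.

\medskip\noindent\textbf{Lemma 2:} \textit{For each $M'$ there is a $C$ such that, for all $|\theta|\le M'$ and all measurable $G$ with $|G|\le M'$,}
\[
|\theta-\theta_0|+[\Var\{(G-\Lambda_0)(T)\}]^{1/2}\le C\|\Pi(G\rho_\theta-\Lambda_0\rho_0)\|.
\]

\noindent\textit{Proof.} Call the norm on the right $\epsilon$, and give $\gamma$ its true values on $B$. Then
\begin{equation}\label{pair}
2\epsilon^2=E\big\|\Delta G\,e^{\alpha'X}F(\gamma)-\Delta\Lambda_0\,e^{\alpha_0'X}F(\gamma_0)\big\|_m^2 .
\end{equation}
Multiply the function inside the norm by $\Delta\Lambda_0$, take expectations, and divide by $E\{(\Delta\Lambda_0)^2e^{\alpha_0'X}\}\ge c$. This gives $\|\kappa F(\gamma)-F(\gamma_0)\|_m\le C\epsilon$, with $\kappa$ in a fixed bounded interval. By Lemma 1, the smooth map $(\kappa,(\gamma_j)_{j\notin B})\mapsto\kappa F(\gamma)$ takes the value $F(\gamma_0)$ only at $\kappa=1$, $\gamma=\gamma_0$, and its derivative there is injective. Compactness gives $|\gamma-\gamma_0|\le C\epsilon$.

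We may now replace $F(\gamma)$ by $F(\gamma_0)\ne0$ in \eqref{pair}, and obtain
\[
E\{\Delta G-\Delta\Lambda_0\,e^{(\alpha_0-\alpha)'X}\}^2\le C\epsilon^2 .
\]
The left side is at least $E[(\Delta\Lambda_0)^2\Var\{e^{(\alpha_0-\alpha)'X}\mid T,T'\}]$. The exponential function is bi-Lipschitz on bounded sets, so Assumption 2 bounds this below by $c|\alpha-\alpha_0|^2$. Hence $|\alpha-\alpha_0|\le C\epsilon$, and then $E(\Delta G-\Delta\Lambda_0)^2\le C\epsilon^2$. Assumption 3 finishes the proof. \done

Apply Lemma 2 to $(\theta_0+\epsilon\delta,\Lambda_0+\epsilon b)$ with $b$ bounded, and let $\epsilon\to0$. This gives
\begin{equation}\label{info}
|\delta|\le C\|\Pi(\delta'\dot\eta-b\rho_0)\|,
\end{equation}
which extends by continuity to square-integrable $b$. Thus $\delta'\dot\eta$ is at distance at least $c|\delta|$ from $\N_1$, and $I$ is positive definite.

Call $g\in L^2(P)$ a \textit{gradient} for $\theta_k$ if $E(gf)=0$ for all $f\in\N_1$ and $E(g\dot\eta)$ is the $k$th unit vector. A gradient satisfies $E(g\mid W)=0$. The $k$th component $g^*$ of $I^{-1}\eta^*$ is a gradient. We do not know that it has more than two moments, so we approximate it.

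\medskip\noindent\textbf{Lemma 3:} \textit{$g^*$ is an $L^2(P)$ limit of gradients that have moments of all orders.}

\medskip\noindent\textit{Proof.} Let $\HH$ be the orthogonal complement of $\N_1$ in $L^2(\nu)$. We first show that the projection on $\HH$ of a bounded function $f$ has all moments. That projection is $\Pi f-\Pi(b\rho_0)$, provided that $b$ makes this function orthogonal to $b_1\rho_0$ for every $b_1(T)$.

Put $\omega=\|F(\gamma_0)\|_m^2e^{2\alpha_0'X}$. Since $\Pi(b\rho_0)=\{b(T)-E(b\mid V)\}e^{\alpha_0'X}F(\gamma_0)$, we have
\[
\langle\Pi(b\rho_0),b_1\rho_0\rangle=E[\omega\{b(T)-E(b\mid V)\}b_1(T)].
\]
Let $E^\omega$ be expectation under the probability measure proportional to $\omega\,dP_W$. This measure has the same law of $T$ given $V$. Define $\KK b=E^\omega\{E(b\mid V)\mid T\}$. The orthogonality condition becomes
\[
(\Id-\KK)b=y,\qquad y=E_\nu(\rho_0\Pi f\mid T)/E(\omega\mid T).
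\]
The function $y$ is bounded, and $E^\omega y=0$ because $\rho_0\in\N$.

The operator $\KK$ is a self-adjoint, positive semidefinite Markov operator. As $\omega$ is bounded above and below, Assumption 3 also holds under $E^\omega$. Hence $\KK^j-E^\omega$ has $L^2$ operator norm at most $\lambda^j$ for some $\lambda<1$. Its $L^\infty$ operator norm is at most 2. By the Riesz--Thorin theorem, its $L^r$ norm decays geometrically in $j$ for each $2\le r<\infty$. Thus $b=\sum_{j\ge0}\KK^jy$ solves the equation and has all moments.

Bounded functions are dense in $L^2(\nu)$, so the functions with all moments are dense in $\HH$. The components of $p_0I^{-1}\eta^*$ lie in $\HH$. Approximate this vector by a vector $h$ of such functions. The matrix $\langle h,\dot\eta'\rangle$ is then close to the identity, and the $k$th component of $\langle h,\dot\eta'\rangle^{-1}h/p_0$ is the required gradient. \done

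\noindent\textbf{Lemma 4:} \textit{Let $g$ be a gradient with all moments, and let $0<\iota<1$. Uniformly over $\Theta$,}
\[
\Big|\int g\,p_\vartheta\,d\nu-(\theta_k-\theta_{0k})\Big|\le C\|p_\vartheta-p_0\|^{2-\iota}.
\]

\noindent\textit{Proof.} Put $\xi=\log(p_\vartheta/p_0)$, which is uniformly bounded. The integral is $E(ge^\xi)=E(g\xi)+O\{E(|g|\xi^2)\}$. By H\"older's inequality the remainder is $O(\|\xi\|^{2-\iota})$. Since $g$ is orthogonal to $\N$, equation \eqref{reduce} gives $E(g\xi)=-E\{g(G\rho_\theta-\Lambda_0\rho_0)\}$.

As $\rho_\theta\in\N$, we may add a constant to $G$ so that $E(G-\Lambda_0)(T)=0$. Lemma 2 then gives $|\theta-\theta_0|+\|G-\Lambda_0\|\le C\|\xi\|$. Write
\[
G\rho_\theta-\Lambda_0\rho_0=(G-\Lambda_0)\rho_0+\Lambda_0(\rho_\theta-\rho_0)+(G-\Lambda_0)(\rho_\theta-\rho_0).
\]
The three terms contribute $0$, $\theta_k-\theta_{0k}+O(\|\xi\|^2)$ and $O(\|\xi\|^2)$ to $E(g\xi)$. \done

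\noindent\textit{Step 1: the set $\CC$.} By (F2), $\|\tilde p-p_0\|=O_p(n^{-1/(2+a)})$. With \eqref{reduce} and Lemma 2, this proves (d). By Markov's inequality, given the first half, the empirical distance between $\tilde p$ and $p_0$ on the second half is $o_p(\epsilon_n)$. So with probability tending to one, $\CC$ contains every $\vartheta\in\Theta$ with $\sup|p_\vartheta-p_0|\le\epsilon_n/2$, and all members of $\CC$ are within empirical distance $2\epsilon_n$ of $p_0$.

Cover the functions $w\mapsto\|p_\vartheta(\cdot\mid w)-p_0(\cdot\mid w)\|_m$ by $\exp(C\epsilon_n^{-a})$ nonnegative bounded brackets of size $\epsilon_n$. If $\|p_\vartheta-p_0\|>5\epsilon_n$, the lower bracket has norm at least $4\epsilon_n$. By Bernstein's inequality, its empirical norm is at most $2\epsilon_n$ with probability at most $\exp(-cn\epsilon_n^2)$. Since $\epsilon_n^{-a}=o(n\epsilon_n^2)$, a union bound shows that $\sup_\CC\|p_\vartheta-p_0\|\le5\epsilon_n$ with probability tending to one.

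\medskip\noindent\textit{Step 2: the minimum of the criterion.} For arrays of functions of $d$, put
\[
\langle f,h\rangle_n=n_2^{-1}\sum_i\int f_ih_i\,\tilde p(\cdot\mid W_i)\,dm,
\]
and identify a function $f(w,d)$ with the array $f(W_i,\cdot)$. For fixed $f\in L^2(P)$, we have $\int f^2|\tilde p-p_0|d\nu=o_p(1)$, because $\tilde p$ is bounded and consistent. Markov's inequality and the law of large numbers then give
\begin{equation}\label{norms}
\|f\|_n^2=Ef^2+o_p(1),\qquad\|fp_0/\tilde p-f\|_n=o_p(1).
\end{equation}

Let $g$ be a gradient with all moments, and try $g_i=\theta_{0k}+g(W_i,\cdot)$ in \eqref{crit}. The bias at $\vartheta$ is the sum of two terms. The first is the quantity bounded in Lemma 4. On $\CC$ it is $O(\epsilon_n^{2-\iota})$, which is $o(n^{-1/2})$ for small $\iota$ because $a<2$.

The second is the centred sample mean of the function $w\mapsto\int g(p_\vartheta-p_0)dm$. By H\"older's inequality, a bracket of size $\epsilon$ for $p_\vartheta$ gives a bracket of size $C\epsilon^{1-\iota}$ for this function. For small $\iota$ we have $a/(1-\iota)<2$, so these functions form a Donsker class by (F3). Their $L^2$ norms tend to zero uniformly on $\CC$. Asymptotic equicontinuity makes the second term $o_p(n^{-1/2})$, uniformly on $\CC$.

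The variance term in \eqref{crit} is at most $\|g\|_n^2$. By \eqref{norms} and Lemma 3, the chosen array $\hat g=(\hat g_{ki})_i$ therefore satisfies
\begin{equation}\label{upper}
\mathcal R(\hat g)\le Eg^{*2}+o_p(1).
\end{equation}

\noindent\textit{Step 3: convergence of the weights.} Let $\bar g_i=\hat g_{ki}-\int\hat g_{ki}\,\tilde p(\cdot\mid W_i)dm$. By \eqref{upper}, $\|\bar g\|_n=O_p(1)$ and $\sup_\CC|b_n(\hat g,\vartheta)|=O_p(n^{-1/2})$. Consider the submodels
\begin{equation}\label{sub}
\theta_0+\epsilon\delta,\qquad\Lambda_0+\epsilon\,b\circ\Lambda_0,\qquad\varphi_0+\epsilon\varphi,
\end{equation}
where $b$ is Lipschitz, $b(0)=0$, and $\varphi$ is in the span of $\Phi$. They lie in $\Theta$ for small $|\epsilon|$. Their densities satisfy $p_\epsilon=p_0(1+\epsilon f^\circ)+O(\epsilon^2)$ uniformly, where
\[
f=\delta'\dot\eta-(b\circ\Lambda_0)\rho_0+\varphi,\qquad f^\circ=f-E(f\mid W).
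\]
We have $E(g^*f^\circ)=\delta_k$. Because $\Lambda_0$ is almost surely injective, the functions $b\circ\Lambda_0$ and the constants span a dense set of functions of $T$. With Assumption 4 and $\rho_0\in\N$, this shows that $g^*$ is an $L^2(P)$ limit of the scores $f^\circ$.

Take $\epsilon=n^{-1/2}\log n=o(\epsilon_n)$. By Step 1, both the truth and \eqref{sub} are in $\CC$ with probability tending to one. Subtracting their biases and dividing by $\epsilon$ gives
\[
\langle\bar g,f^\circ p_0/\tilde p\rangle_n=\delta_k+o_p(1)=E(g^*f^\circ)+o_p(1).
\]
Use \eqref{norms} and let $f^\circ$ approach $g^*$. We obtain $\langle\bar g,g^*\rangle_n=Eg^{*2}+o_p(1)$. With \eqref{upper}, this yields
\begin{equation}\label{conv}
n_2\sup_\CC b_n(\hat g,\vartheta)^2+\|\bar g-g^*\|_n^2
=\mathcal R(\hat g)-2\langle\bar g,g^*\rangle_n+\|g^*\|_n^2\le o_p(1).
\end{equation}

\noindent\textit{Step 4: conclusion.} Condition on the first half and on the $W_i$ of the second half. The weights are then fixed, and the $D_i$ are independent with densities $p_0(\cdot\mid W_i)$. The variable
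\[
n_2^{-1/2}\sum_i\{\hat g_{ki}(D_i)-\theta_{0k}-g^*(W_i,D_i)\}
\]
has conditional mean $\sqrt{n_2}\,b_n(\hat g,\vartheta_0)$. Its conditional variance is at most $C\|\bar g-g^*\|_n^2$, since $p_0\le C\tilde p$. Both are $o_p(1)$ by \eqref{conv}. Averaging over the two halves gives the expansion in (a). The consistency of $\hat\Sigma$ follows from \eqref{norms} and \eqref{conv}.

For (b), combine \eqref{sub} with bounded tilts of $P_W$, whose scores are orthogonal to $g^*$. Each resulting law arises from \eqref{cox} and \eqref{sel}: as in A.2, multiply the true mechanism by a bounded factor of the permitted form and by a small constant. The gradient $g^*$ lies in the closure of these scores, so (F4) applies.

For (c), let $h$ be the projection of the bounded vector $\dot\eta$ on $\HH$. In Step 2, take $g$ to be the $k$th component of $\langle h,h'\rangle^{-1}h/p_0$. By \eqref{info} and the proof of Lemma 3, this is a gradient whose moments are bounded in terms of the constants in the assumptions. The bounds in Step 1, Lemma 4 and the maximal inequality of (F3) are likewise uniform. Hence $\mathcal R(\hat g)=O_p(1)$ uniformly. On the event $\vartheta_0\in\CC$, the conditional mean squared error of the half-sample estimator is at most $C\mathcal R(\hat g)/n_2$. This proves (c). \done

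\subsection*{A.4 The Smoothness Threshold: Proof of Theorem 3}

Put $\epsilon=4C_0/\sqrt n$. Divide $[0,1]^\ell$ into $N=\lfloor(c/\epsilon)^{1/s}\rfloor^\ell$ equal cubes. Since $s<\ell/2$, we have $n/N\to0$. Let $\zeta_j$ be a rescaled copy of a fixed smooth bump that is supported inside cube $j$ and equals one on the concentric cube of half the side. For small $c$, all the functions $\epsilon\sum_j\sigma_j\zeta_j$, with $\sigma\in\{-1,1\}^N$, lie in the given H\"older ball.

Under the uniform law of $(T,X)$ on $[1,2]\times\{0,1\}$, the function $H=3/4-TX$ has mean zero and $|H|\le5/4$. Given $\sigma$, let $U$ be uniform on the union of the half cubes. Within cube $j$, let $(T,X)$ have density $1+\sigma_jH/2$ with respect to the uniform law. Complete this law of $W$ in two ways, using \eqref{logit}:
\[
P_\sigma:\ \ \alpha=0,\ \ \psi=\epsilon\sum_j\sigma_j\zeta_j;\qquad\qquad
Q_\sigma:\ \ \alpha=\epsilon/2,\ \ \psi=3\epsilon/8.
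\]
The density of $(T,X)$ given $U$ lies between $3/8$ and $13/8$, so Assumptions 1--3 hold with common constants. Each law arises from \eqref{cox} with $Z$ uniform, on taking the selection density proportional to the ratio of the observed density to the population density. This ratio is bounded and has the form \eqref{sel}. Let $\mathcal P$ contain these laws for all small $\epsilon$.

Let $\bar P$ and $\bar Q$ be the laws of the whole sample when $\sigma$ is uniformly distributed. They give $(W_1,\dots,W_n)$ the same law. Given the $W_i$, anchors in different cubes are independent under both. The log odds of $D=1$ in cube $j$ is $-T+\epsilon\sigma_j$ under $P_\sigma$, and it is $-T+\epsilon H/2+O(\epsilon^2)$ under $Q_\sigma$.

If cube $j$ holds one observation, the conditional mean of $\sigma_j$ given the $W_i$ is $H/2$. The two conditional probabilities of $D=1$ then differ by $O(\epsilon^2)$, and the cube contributes $O(\epsilon^4)$ to the Kullback--Leibler divergence. If it holds $N_j\ge2$ observations, convexity of the divergence bounds its contribution by $CN_j\epsilon^2$. The expected number of observations that share a cube is at most $n^2/N$. Therefore
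\[
\mathrm{KL}(\bar P,\bar Q)\le C(n\epsilon^4+n^2\epsilon^2/N)\to0 .
\]
By Pinsker's inequality, the total variation distance between $\bar P$ and $\bar Q$ tends to zero. The two values of $\alpha$ differ by $2C_0/\sqrt n$. Any estimator therefore errs by at least $C_0/\sqrt n$, with probability at least $1/2-o(1)$, under some $P_\sigma$ or $Q_\sigma$. \done

\begin{thebibliography}{99}\small
\bibitem{cox} Cox, D. R. (1972). Regression models and life-tables. \textit{J. R. Stat. Soc. B} 34, 187--220.
\bibitem{rx1} Rennert, L. and Xie, S. X. (2018). Cox regression model with doubly truncated data. \textit{Biometrics} 74, 725--733.
\bibitem{mandel} Mandel, M., de U\~na-\'Alvarez, J., Simon, D. K. and Betensky, R. A. (2018). Inverse probability weighted Cox regression for doubly truncated data. \textit{Biometrics} 74, 481--487.
\bibitem{shen} Shen, P.-S. and Liu, Y. (2019). Pseudo maximum likelihood estimation for the Cox model with doubly truncated data. \textit{Statistical Papers} 60.
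\bibitem{rx2} Rennert, L. and Xie, S. X. (2022). Cox regression model under dependent truncation. \textit{Biometrics} 78. arXiv:1803.09830.
\bibitem{factor} Vakulenko-Lagun, B., Qian, J., Chiou, S. H. and Betensky, R. A. (2019). Nonidentifiability in the presence of factorization for truncated data. \textit{Biometrika} 106.
\bibitem{moreira} Moreira, C., de U\~na-\'Alvarez, J. and Braekers, R. (2018). Nonparametric estimation of a distribution function from doubly truncated data under dependence. arXiv:1802.08579.
\bibitem{wyx} Wang, Y., Ying, A. and Xu, R. (2024). Doubly robust estimation under covariate-induced dependent left truncation. \textit{Biometrika} 111. arXiv:2208.06836.
\bibitem{prox} \textit{Proximal survival analysis for dependent left truncation} (2025). arXiv:2512.21283.
\bibitem{zilber} Zilberstein, I., Anagnostides, I., Kilic, A. and Sandholm, T. (2026). Efficient learning of survival analysis models under outcome-dependent truncation and censoring. arXiv:2610.12538.
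\bibitem{lq} Liang, K.-Y. and Qin, J. (2000). Regression analysis under non-standard situations: a pairwise pseudolikelihood approach. \textit{J. R. Stat. Soc. B} 62, 773--786.
\bibitem{hychen} Chen, H. Y. (2007). A semiparametric odds ratio model for measuring association. \textit{Biometrics} 63, 413--421.
\bibitem{chan} Chan, K. C. G. (2013). Nuisance parameter elimination for proportional likelihood ratio models with nonignorable missingness and random truncation. \textit{Biometrika} 100, 269--276.
\bibitem{clyz} Chen, K., Lin, Y., Yao, Y. and Zhou, C. (2017). Regression analysis with response-selective sampling. \textit{Statistica Sinica} 27.
\bibitem{tlr} Tang, G., Little, R. J. A. and Raghunathan, T. E. (2003). Analysis of multivariate missing data with nonignorable nonresponse. \textit{Biometrika} 90, 747--764.
\bibitem{zs} Zhao, J. and Shao, J. (2015). Semiparametric pseudo-likelihoods in generalized linear models with nonignorable missing data. \textit{J. Amer. Statist. Assoc.} 110, 1577--1590.
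\bibitem{miao} Miao, W. and Tchetgen Tchetgen, E. J. (2016). On varieties of doubly robust estimators under missingness not at random with a shadow variable. \textit{Biometrika} 103, 475--482.
\bibitem{fienberg} Fienberg, S. E. (1972). The multiple recapture census for closed populations and incomplete $2^k$ contingency tables. \textit{Biometrika} 59, 591--603.
\bibitem{donoho} Donoho, D. L. (1994). Statistical estimation and optimal recovery. \textit{Ann. Statist.} 22, 238--270.
\bibitem{jn} Juditsky, A. B. and Nemirovski, A. S. (2009). Nonparametric estimation by convex programming. \textit{Ann. Statist.} 37, 2278--2300.
\bibitem{hw} Hirshberg, D. A. and Wager, S. (2021). Augmented minimax linear estimation. \textit{Ann. Statist.} 49, 3206--3227.
\bibitem{robins} Robins, J., Tchetgen Tchetgen, E., Li, L. and van der Vaart, A. (2009). Semiparametric minimax rates. \textit{Electron. J. Stat.} 3, 1305--1321.
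\bibitem{vw} van der Vaart, A. W. and Wellner, J. A. (1996). \textit{Weak Convergence and Empirical Processes}. Springer.
\bibitem{ws} Wong, W. H. and Shen, X. (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. \textit{Ann. Statist.} 23, 339--362.
\bibitem{vdv} van der Vaart, A. W. (1998). \textit{Asymptotic Statistics}. Cambridge University Press.
\end{thebibliography}

\end{document}
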